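\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\theoremstyle{plain}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{sher}{Sher's Inconsistency Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}i}

\begin{document}

\title{A Short Proof That Generalized Welfare Weights\\ Imply Social Preference Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sher (2024) proved that generalized social marginal welfare weights, unless they are structurally utilitarian, rank some tax policies with equal revenue in a cycle. This paper gives a short, self-contained proof. One calculation produces six tax reforms whose marginal social values have a Jacobian with invertible antisymmetric part. A dimension count then shows that a cycle survives the revenue constraint, whatever form that constraint takes. The argument covers preferences with and without income effects at once, and it yields a closed path of tax policies along which revenue is constant and every step is a strict social improvement. (\textit{JEL} D60, D63, D71, H21)
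\end{abstract}

\section{Introduction}

Saez and Stantcheva (2016) propose to evaluate a small tax reform by adding up the money that individuals gain and lose, using weights that may express values other than utilitarian ones. No social objective is specified, so nothing guarantees that these local verdicts fit together. Sher (2024) determined exactly when they do. He calls weights \textit{structurally utilitarian} if, along each of an agent's indifference curves, the agent's weight is proportional to the marginal utility of consumption. He shows that such weights come from a social welfare function. His main result, which is much harder, concerns all other weights.

\begin{sher}
Let all agents face a common tax schedule. For any welfare weights $g$ that fail structural utilitarianism, some tax policies $T_0,T_1,T_2,T_3$ with equal revenue satisfy $T_0\prec^g T_1\sim^g T_2\prec^g T_3\sim^g T_0$.
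\end{sher}

\noindent Here $\prec^g$ and $\sim^g$ are the strict preference and the indifference obtained by following local verdicts along a path. The result is Theorem 3 of Sher (2024),\footnote{Numbered references are to the arXiv version dated June 25, 2024. Sher's Theorem 2 has a more accessible proof, but it requires a separate tax schedule for every individual.} and his proof, the only one I know of, occupies much of a long appendix. Most of the effort goes into constructing reforms that are exactly neutral for welfare and then correcting them so that they are also exactly neutral for revenue.

In this paper I show that neither construction is needed. The proof has two steps. First, if the marginal social values of six reforms have a Jacobian with invertible antisymmetric part, then there is a cycle with constant revenue (Lemma \ref{cycle lemma}). The reason is that neutrality for revenue and neutrality for welfare cost only one dimension each, and a nondegenerate antisymmetric form in six dimensions cannot vanish on the four that remain. Second, when weights are not structurally utilitarian, six such reforms can be written down: take three bump functions $\varphi(z)$ with disjoint supports, together with the three functions $z\varphi(z)$ (Lemma \ref{reform lemma}). The only property of revenue that I use is its smoothness.

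Sections \ref{model}--\ref{structural} give the definitions, and Section \ref{main} gives the proof. Section \ref{discussion} identifies the ideas that come from Sher and from the classical theory of integrability in consumer demand.

\section{Model}\label{model}

The framework is that of Saez and Stantcheva (2016), as formalized by Sher (2024). \textbf{Smooth} means infinitely differentiable.

\subsection{Agents and welfare weights}

Agents are indexed by $i$, which is uniformly distributed on $I=[0,1]$. Agent $i$ has utility $U_i(c,z)$ over consumption $c\in\R$ and income $z\in Z=\R_+$, and has \textbf{welfare weight} $g_i(c,z)>0$. Both functions are smooth in $(c,z,i)$. I assume that $U_i$ is concave, that $\partial_cU_i>0$ and $\partial_zU_i\le 0$, and that the marginal rate of substitution
\[
m_i(c,z)=-\frac{\partial_zU_i(c,z)}{\partial_cU_i(c,z)}
\]
is strictly decreasing in $i$ at every $(c,z)$. The last condition is \textbf{single crossing}. These assumptions hold both in the quasilinear setting of Sher's Theorem 3 and in his extension to non-quasilinear preferences (see Appendix \ref{assumptions appendix}).

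\subsection{Tax policies}

A \textbf{tax policy} is a smooth function $T\colon Z\to\R$, the same for all agents. It is \textbf{regular} if, for each $i$, the objective $z\mapsto U_i(z-T(z),z)$ has a unique maximizer $z_i(T)$, this maximizer is positive, and the second derivative of the objective is negative there. For regular $T$, write $c_i(T)=z_i(T)-T(z_i(T))$ and $g_i(T)=g_i(c_i(T),z_i(T))$. Revenue is $R(T)=\int T(z_i(T))\di$.

\section{Social comparisons along paths}\label{comparisons}

\subsection{Improvement and indifference}

A family $(T^\theta)_{\theta\in[\theta_0,\theta_1]}$ of regular policies is \textbf{well-behaved} if $T^\theta(z)$ is smooth in $(z,\theta)$. The weights assign to a small increase in $\theta$ the social gain
\begin{equation}\label{gain}
-\int g_i(T^\theta)\,\frac{\partial T^\theta}{\partial\theta}\bigl(z_i(T^\theta)\bigr)\di,
\end{equation}
where the derivative holds income fixed. Call a well-behaved family an \textbf{improving path} if (\ref{gain}) is positive for all $\theta\in[\theta_0,\theta_1]$, and an \textbf{indifference path} if it is zero for all such $\theta$. Sher's \textit{global improvement principle} states that $T^{\theta_0}\prec^gT^{\theta_1}$ in the first case. His \textit{global indifference principle} states that $T^{\theta_0}\sim^gT^{\theta_1}$ in the second. I assume nothing else about the two relations.

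\subsection{Combining several reforms}

Given a policy $T$, smooth functions $f_1,\dots,f_6\colon Z\to\R$, and an open ball $P\subseteq\R^6$, let
\begin{equation}\label{menu}
T[p]=T-\sum_{k=1}^6p_kf_k,\qquad p\in P.
\end{equation}
Thus $p_k$ is the size of a tax cut with shape $f_k$. I abbreviate $z_i(T[p])$, $g_i(T[p])$, and $R(T[p])$ to $z_i(p)$, $g_i(p)$, and $R(p)$. Call (\ref{menu}) a \textbf{menu} if the $f_k$ are linearly independent, every $T[p]$ is regular, and $z_i(p)$ is smooth in $(i,p)$. For a menu, $R(p)$ is smooth, and so is the vector $G(p)$ of marginal social values,
\[
G_k(p)=\int g_i(p)\,f_k(z_i(p))\di.
\]
Every smooth curve $p(\theta)$ in $P$ gives a well-behaved family $T[p(\theta)]$, for which the gain (\ref{gain}) equals $G(p(\theta))\cdot p'(\theta)$. The \textbf{asymmetry matrix} of the menu is
\[
A(p)=DG(p)-DG(p)^\top,
\]
where $DG$ is the Jacobian. Its entries are $A_{kl}=\partial_lG_k-\partial_kG_l$, with $\partial_k=\partial/\partial p_k$.

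\section{Structural utilitarianism}\label{structural}

\begin{defn}[Sher 2024]\label{su}
Weights $g$ are \textbf{structurally utilitarian} if, for each agent $i$, the ratio $g_i/\partial_cU_i$ takes the same value at any two bundles between which $i$ is indifferent.
\end{defn}

\noindent Following Sher, I describe a bundle by its utility $w$ and its income $z$. Let $\tilde c_i(w,z)$ be the consumption level $c$ that solves $U_i(c,z)=w$, where there is one, and let $h_i(w,z)$ be the value of $g_i/\partial_cU_i$ at $(\tilde c_i(w,z),z)$. Both functions are smooth in $(w,z,i)$. The indifference curve $z\mapsto\tilde c_i(w,z)$ is defined on an interval, is convex, and has slope $m_i$ (see Appendix \ref{curves appendix}).

If $g$ is not structurally utilitarian, then some function $h_j(w^*,\cdot)$ is not constant. By the mean value theorem,
\begin{equation}\label{failure}
\partial_zh_j(w^*,z^*)\ne0\quad\text{for some } z^*>0.
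\end{equation}

\section{The main theorem}\label{main}

\subsection{Statement of the theorem}

\begin{thm}\label{main theorem}
Under the assumptions of Section \ref{model}, suppose that $g$ is not structurally utilitarian. Then:
\begin{enumerate}
\item[(a)] There is an improving path with constant revenue that ends at the policy where it begins.
\item[(b)] There are four distinct regular tax policies with
\[
T_0\prec^gT_1\sim^gT_2\prec^gT_3\sim^gT_0.
\]
Revenue is the same at all four, and at every policy on the paths that establish these comparisons.
\end{enumerate}
\end{thm}

\noindent Part (b) is Sher's theorem, with or without quasilinearity. Constancy of revenue along the paths matters because Saez and Stantcheva apply their criterion only to budget neutral reforms.

\subsection{A sufficient condition for a cycle with constant revenue}

\begin{lem}\label{cycle lemma}
If some menu has an asymmetry matrix $A(p)$ that is invertible for all $p\in P$, then conclusions (a) and (b) of Theorem \ref{main theorem} hold.
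\end{lem}

\begin{proof}
\textit{Step 1: Counting dimensions.} For every $p\in P$,
\begin{equation}\label{count}
\text{every subspace $L\subseteq\R^6$ with $\dim L\ge4$ contains $a,b$ with $b\cdot A(p)a\ne0$.}
\end{equation}
Otherwise $A(p)$ would map $L$ injectively into $L^\perp$, which has dimension at most $2$.

There are an open ball $Q\subseteq\R^5$ and a smooth injection $\sigma\colon Q\to P$, with $D\sigma$ of rank $5$ everywhere, such that $R\circ\sigma$ is constant. Indeed, if $\nabla R\neq0$ at some point, the implicit function theorem presents the level set of $R$ near that point as a graph. If not, $R$ is constant and a piece of any hyperplane through $P$ will do. All curves below lie in $Q$, so all the resulting policies $T[\sigma(q)]$ raise the same revenue. Distinct points of $Q$ give distinct policies.

Let $H(q)=D\sigma(q)^\top G(\sigma(q))$. Along a curve $q(\theta)$, the gain (\ref{gain}) is $H(q)\cdot q'$. Since the second derivatives of $\sigma$ are symmetric, the chain rule gives
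\begin{equation}\label{restriction}
DH-DH^\top=D\sigma^\top A\,D\sigma.
\end{equation}
By (\ref{count}), applied to the range of $D\sigma$, this matrix is nonzero. So $H$ is not identically zero, and after translating $Q$ we may assume that $0\in Q$ and $H(0)\ne0$. Put $M=DH(0)$. The vectors orthogonal to $H(0)$ form a space of dimension $4$. Applying (\ref{count}) to its image under $D\sigma(0)$, using (\ref{restriction}), and rescaling, we obtain $a,b\in\R^5$ with
\begin{equation}\label{ab}
H(0)\cdot a=H(0)\cdot b=0,\qquad b\cdot Ma-a\cdot Mb=2.
\end{equation}

\textit{Step 2: A closed improving path.} Choose $n\in\R^5$ with $H(0)\cdot n=1$. For small $\epsilon>0$ and $\theta\in[0,2\pi]$, set
\[
r(\theta)=a\cos\theta+b\sin\theta,\qquad q(\theta)=\epsilon r-\frac{\epsilon^2}{2}(r\cdot Mr)\,n.
\]
By (\ref{ab}), $H(0)\cdot r'=0$ and $r'\cdot Mr-r\cdot Mr'=2$ for all $\theta$. Also $H(q)=H(0)+\epsilon Mr+O(\epsilon^2)$. Hence, uniformly in $\theta$,
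\[
H(q)\cdot q'=\epsilon^2\,r'\cdot Mr-\frac{\epsilon^2}{2}\bigl(r'\cdot Mr+r\cdot Mr'\bigr)+O(\epsilon^3)=\epsilon^2+O(\epsilon^3).
\]
This is positive when $\epsilon$ is small. Since $q(0)=q(2\pi)$, (a) follows.

\textit{Step 3: Four distinct policies.} The points $x=q(0)$ and $y=q(\pi)$ differ by $2\epsilon a\neq0$, and the policy at each is strictly preferred to the policy at the other. It remains to insert two indifferences. The vector field $X=(H\cdot n)a-(H\cdot a)n$ satisfies $H\cdot X=0$, so its trajectories give indifference paths. As $X(0)=a\ne0$, we may fix $\epsilon$ so small that $X$ is nonzero at $x$ and $y$. Follow $X$ backward for a short time from $x$ and $y$, to points $\bar x$ and $\bar y$. Consider the curves
\[
q(\theta)+\frac{\theta}{\pi}(\bar y-y)\quad\text{and}\quad q(\pi+\theta)+\frac{\theta}{\pi}(\bar x-x),\qquad\theta\in[0,\pi],
\]
which run from $x$ to $\bar y$ and from $y$ to $\bar x$. If the time is short enough, the four points are distinct and, by continuity and compactness, these curves still lie in $Q$ and give improving paths. The policies at $x,\bar y,y,\bar x$, in that order, satisfy (b).
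\end{proof}

\subsection{Weights that are not structurally utilitarian satisfy the sufficient condition}

\begin{lem}\label{reform lemma}
If $g$ is not structurally utilitarian, then some menu has an asymmetry matrix $A(p)$ that is invertible for all $p\in P$.
\end{lem}

\begin{proof}
\textit{Step 1: The initial policy.} Take $j,w^*,z^*$ as in (\ref{failure}), and let $c^*=\tilde c_j(w^*,z^*)$. For a positive integer $N$, define
\[
T(z)=z^*-c^*+\bigl(1-m_j(c^*,z^*)\bigr)(z-z^*)+(z-z^*)^2+(1-z/z^*)^{2N}.
\]
As $N$ grows, $T(0)$ stays fixed and $T'(0)\to-\infty$. So we can choose $N$ such that
\begin{equation}\label{shape}
T''>0,\qquad 1-T'(0)>\max_{i\in I}m_i(-T(0),0),\qquad T'(z)>1\text{ for large }z.
\end{equation}
Any policy satisfying (\ref{shape}) is regular. The first condition, with concavity of $U_i$ and $\partial_cU_i>0$, makes the second derivative of $i$'s objective negative everywhere. The other two make its first derivative positive at $0$ and negative for large $z$. So optimal income is the unique solution of the first order condition
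\begin{equation}\label{foc}
m_i(z-T(z),z)=1-T'(z).
\end{equation}
In particular, under the policy just defined, agent $j$ chooses $(c^*,z^*)$.

Let $f_1,\dots,f_6$ be linearly independent smooth functions with compact supports in $(0,\infty)$, to be specified in Step 3. For $p$ in a small ball $P$ around $0$, the policy $T[p]$ also satisfies (\ref{shape}). The implicit function theorem, applied to the first order condition, shows that $z_i(p)$ is smooth in $(i,p)$. We therefore have a menu.

\textit{Step 2: The asymmetry matrix.} Let $w_i(p)$ be $i$'s utility under $T[p]$. By the envelope theorem, $\partial_kw_i=(\partial_cU_i)\,f_k(z_i)$, so
\[
G_k=\int h_i(w_i,z_i)\,\partial_kw_i\di.
\]
In $\partial_lG_k$, the terms $h_i\,\partial_l\partial_kw_i$ and $(\partial_wh_i)\,\partial_lw_i\,\partial_kw_i$ are symmetric in $k$ and $l$. They cancel from $A_{kl}$, leaving
\begin{equation}\label{cancel}
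A_{kl}=\int(\partial_zh_i)\,\bigl(\partial_kw_i\,\partial_lz_i-\partial_lw_i\,\partial_kz_i\bigr)\di.
\end{equation}
Write the first order condition as $\partial_z\tilde c_i(w_i,z_i)=1-T'(z_i)+\sum_kp_kf_k'(z_i)$. Differentiating it at $p=0$ gives
\[
\bigl(\partial_z^2\tilde c_i+T''(z_i)\bigr)\,\partial_kz_i=f_k'(z_i)-(\partial_w\partial_z\tilde c_i)\,\partial_kw_i.
\]
The coefficient on the left is positive, since indifference curves are convex and $T''>0$. The last term on the right is the income effect. It is a multiple of $\partial_kw_i$ by a factor independent of $k$, so it cancels on substitution into (\ref{cancel}). Thus
\begin{equation}\label{formula}
A_{kl}(0)=\int\mu_i\,\bigl(f_kf_l'-f_lf_k'\bigr)(z_i)\di,
\qquad\text{where}\quad
\mu_i=\frac{(\partial_zh_i)\,(\partial_cU_i)}{\partial_z^2\tilde c_i+T''(z_i)},
\end{equation}
with everything evaluated at $i$'s choice under $T$. The coefficient $\mu_i$ does not depend on the reforms.

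\textit{Step 3: The six reforms.} The function $i\mapsto\mu_i$ is continuous, and $\mu_j\neq0$ by (\ref{failure}). So $\mu_i$ has a constant nonzero sign on a nondegenerate interval $J$ of agents. The function $i\mapsto z_i(T)$ is continuous, and it is injective by (\ref{foc}) and single crossing. Hence the incomes of the agents in $J$ fill a nondegenerate interval, in which no other agent's income lies.

Choose smooth functions $\varphi_1,\varphi_2,\varphi_3$, none identically zero, with disjoint compact supports inside that interval. For $s=1,2,3$, set
\[
f_{2s-1}(z)=\varphi_s(z),\qquad f_{2s}(z)=z\varphi_s(z).
\]
These six functions are linearly independent. By (\ref{formula}), $A_{kl}(0)=0$ when $f_k$ and $f_l$ belong to different pairs. Within a pair,
\[
\varphi_s\,(z\varphi_s)'-(z\varphi_s)\,\varphi_s'=\varphi_s^2.
\]
So $A(0)$ is block diagonal, with the three blocks
\[
\begin{pmatrix}0&\alpha_s\\-\alpha_s&0\end{pmatrix},\qquad
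\alpha_s=\int_J\mu_i\,\varphi_s(z_i(T))^2\di\ne0.
\]
Thus $A(0)$ is invertible. After shrinking $P$, so is $A(p)$ for all $p\in P$.
\end{proof}

\noindent Lemma \ref{reform lemma} supplies the hypothesis of Lemma \ref{cycle lemma}, and Theorem \ref{main theorem} is proved.

\subsection{An application: Poverty alleviation and libertarian weights}

The proof also says where cycles occur. All that it requires of the initial policy $T$ is (\ref{shape}) and $\mu_j\neq0$ for some $j$. There are then cycles arbitrarily close to $T$, which alter taxes only in an arbitrarily small neighborhood of $j$'s income.

Consider two examples studied by Saez and Stantcheva and by Sher, with quasilinear utility $U_i=u(c-v_i(z))$. For poverty alleviation weights $g_i=\gamma(c)$ and libertarian weights $g_i=\gamma(z-c)$, with $\gamma$ smooth, (\ref{formula}) gives, respectively,
\[
\mu_i=\frac{\gamma'(c_i)\,v_i'(z_i)}{v_i''(z_i)+T''(z_i)}
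\qquad\text{and}\qquad
\mu_i=\frac{\gamma'(T(z_i))\,T'(z_i)}{v_i''(z_i)+T''(z_i)}.
\]
So poverty alleviation weights cycle near any policy satisfying (\ref{shape}) at which $\gamma'(c_i)\ne0$ for someone. Libertarian weights with $\gamma'>0$ cycle near every policy satisfying (\ref{shape}), because $T'$ vanishes at no more than one income.

\section{Discussion}\label{discussion}

\subsection{Integrability and preference cycles: related literature}

Fleurbaey and Maniquet (2018) warned informally that weighting tax changes directly may conflict with transitivity, and Sher (2024) found the exact condition. The question parallels the integrability problem of consumer theory, in which a closed improving path is called a \textit{Ville cycle}, after Ville (1951--52). Hurwicz and Richter (1979a,b) show that the absence of such cycles is equivalent to the classical symmetry conditions for integrability. Jerison and Jerison (1992) relate the size of the Slutsky asymmetry to the rate of improvement along a cycle. Step 2 of Lemma \ref{cycle lemma} is an explicit version of this classical passage from asymmetry to a cycle, and I claim no novelty for that idea. Likewise, (\ref{count}) is the standard bound on the dimension of an isotropic subspace of a symplectic vector space.

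\subsection{The contribution of this paper}

The theorem, the relations $\prec^g$ and $\sim^g$, structural utilitarianism, and the functions $\tilde c_i$ and $h_i$ are Sher's. So are the ideas of starting from a strictly convex policy (his Corollary 3) and of using localized reforms to give an integrand a definite sign (his Lemma 3). The cancellations leading to (\ref{formula}) are those behind his Lemma 2 and its non-quasilinear analog. They are derived above, and none of his results is assumed.

The new elements are the dimension count and the pairs $(\varphi,z\varphi)$ that make it available. They replace the two long parts of the original argument. To obtain neutrality for welfare, Sher's Lemma 3 balances four specially shaped reforms against one another and solves a parameterized differential equation. Here the neutral directions in (\ref{ab}) exist by linear algebra. To obtain neutrality for revenue, his Lemma 5 and Appendix B arrange a nonzero marginal tax rate at the bottom of the income distribution, take a limit of reforms concentrated there, solve a second differential equation, and verify that the correction preserves the earlier conditions. Here one simply restricts attention to a level set of revenue, and no revenue effect is ever calculated. Finally, income effects drop out of (\ref{formula}), so the separate treatment in his Appendix D is not needed for this theorem.

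\subsection{Two extensions}

First, the proof never uses the sign of $g$. Theorem \ref{main theorem} therefore holds for smooth weights that vanish on part of their domain, such as weights that are zero above a poverty line.

Second, finitely many further equality constraints cannot restore consistency. Suppose that $K$ aggregates of the form $\int\psi(c_i,z_i,i)\di$, with $\psi$ smooth, must all be held constant. Revenue and total output are examples. Use $K+2$ bump functions in Lemma \ref{reform lemma}, which gives an invertible asymmetry matrix in dimension $2K+4$. Statement (\ref{count}) then holds for subspaces of dimension at least $K+3$. In Lemma \ref{cycle lemma}, restrict to a level set $K$ times in succession. This leaves $K+4$ dimensions, and the vectors orthogonal to $H(0)$ form a space of dimension $K+3$. The rest of the proof is unchanged, and it produces cycles along which all $K$ aggregates are constant.

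\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Fleurbaey, M. and Maniquet, F. (2018), `Optimal income taxation theory and principles of fairness', \textit{Journal of Economic Literature} \textbf{56}(3), 1029--1079.
\item Hurwicz, L. and Richter, M. K. (1979a), `An integrability condition with applications to utility theory and thermodynamics', \textit{Journal of Mathematical Economics} \textbf{6}(1), 7--14.
\item Hurwicz, L. and Richter, M. K. (1979b), `Ville axioms and consumer theory', \textit{Econometrica} \textbf{47}(3), 603--620.
\item Jerison, D. and Jerison, M. (1992), `Approximately rational consumer demand and Ville cycles', \textit{Journal of Economic Theory} \textbf{56}(1), 100--120.
\item Saez, E. and Stantcheva, S. (2016), `Generalized social marginal welfare weights for optimal tax theory', \textit{American Economic Review} \textbf{106}(1), 24--45.
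\item Sher, I. (2024), `Generalized social marginal welfare weights imply inconsistent comparisons of tax policies', \textit{American Economic Review} \textbf{114}(11), 3551--3577. arXiv:2102.07702.
\item Ville, J. (1951--52), `The existence-conditions of a total utility function', translated by P. K. Newman, \textit{Review of Economic Studies} \textbf{19}(2), 123--128. French original 1946.
\end{list}

\appendix
\section*{Appendix}
\section{Routine verifications}

\subsection{Sher's assumptions imply those of Section \ref{model}}\label{assumptions appendix}

In Sher's Theorem 3, $U_i(c,z)=u(c-v(z,y_i))$ and all primitives are smooth. The function $u$ is increasing and strictly concave on $\R$, so $u'>0$. The cost $v$ is increasing and strictly convex in $z$. Hence $U_i$ is concave, $\partial_cU_i>0$, and $\partial_zU_i\le0$. Moreover $m_i=\partial_zv(z,y_i)$ is strictly decreasing in $i$, because he assumes that $\partial_y\partial_zv<0$ and that $y_i$ is strictly increasing in $i$. In this setting $\partial_cU_i$ is constant along indifference curves. So Definition \ref{su} says that $g_i$ depends only on $c-v(z,y_i)$, which is his Definition 1.

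In his non-quasilinear extension (Section 7 and Appendix D), smoothness, concavity, monotonicity, and single crossing are assumed directly, and Definition \ref{su} is his Definition 2.

\subsection{Indifference curves}\label{curves appendix}

Since $\partial_cU_i>0$, the equation $U_i(c,z)=w$ has at most one solution $c$. By the implicit function theorem, the set of $(w,z,i)$ for which it has one is open in $\R\times Z\times I$, the solution $\tilde c_i(w,z)$ is smooth there, and $\partial_z\tilde c_i=m_i(\tilde c_i,z)$.

Suppose that $U_i(c_0,z_0)=U_i(c_1,z_1)=w$ with $z_0<z_1$. For $t\in[0,1]$, let $(c_t,z_t)=(1-t)(c_0,z_0)+t(c_1,z_1)$. Monotonicity in $z$ and concavity give
\[
U_i(c_0,z_t)\le w\le U_i(c_t,z_t).
\]
By the intermediate value theorem, $\tilde c_i(w,z_t)$ exists, and it is at most $c_t$. So the domain of $\tilde c_i(w,\cdot)$ is an interval, and the function is convex on it.

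\end{document}
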